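\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prob}{Problem}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\IC}{{\mathbb C}}
\newcommand{\ID}{{\mathbb D}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Bohr inequality for $p$-symmetric functions]
{A direct proof of the Bohr inequality for odd and $p$-symmetric functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 30A10, 30H05; Secondary 30H10}
\keywords{Bohr radius, majorant series, odd functions, $p$-symmetric functions, Bombieri's inequality}

\begin{abstract}
Kayumov and Ponnusamy found the Bohr radius for bounded $p$-symmetric analytic functions, and in particular for odd ones. We derive their theorem from the Cauchy--Schwarz inequality for one explicit pair of functions in $H^2$. The proof needs no subordination, no division into cases and no maximization. It also identifies all extremal functions.
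\end{abstract}

\maketitle

\section{Preliminaries and Main Result}

Write $\mathcal B$ for the set of functions $f(z)=\sum_{n\ge0}a_nz^n$ that are analytic and of modulus at most $1$ in $\ID=\{z\in\IC:|z|<1\}$, and put $M_f(r)=\sum_{n\ge0}|a_n|r^n$. The Bohr radius of a subclass of $\mathcal B$ is the largest $r$ such that $M_f(r)\le1$ for all its members. For $\mathcal B$ itself the radius is $1/3$, by the theorem of Bohr \cite{Bohr} as sharpened by M.~Riesz, Schur and F.~Wiener.

Several short proofs of that theorem are known. Paulsen, Popescu and Singh \cite{PPS} gave an operator-theoretic one, and more recent ones are due to Paulsen and Singh \cite{PS} and to Brevig \cite{Brevig}. The following question of Ali, Barnard and Solynin calls for sharp estimates at radii beyond $1/3$.

\begin{prob}[\cite{ABS}]\label{prob1}
What is the Bohr radius of the odd functions in $\mathcal B$?
\end{prob}

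It was shown in \cite{ABS} that the answer lies between $0.7313\ldots$ and $0.789991\ldots$. Kayumov and Ponnusamy \cite[Theorem~1]{KP1} proved that the upper bound is the true value. Their theorem covers all \emph{$p$-symmetric} functions, that is, those of the form $\sum_{k\ge0}a_{pk+1}z^{pk+1}$. We state it together with the case of equality.

\begin{thm}[Kayumov and Ponnusamy]\label{main}
Let $p\in\mathbb N$, and let $r_p$ be the largest zero in $(0,1)$ of
$$P(x)=8x^{2p}+x^{2(p-1)}-6x^{p-1}+1.$$
Every $p$-symmetric $f\in\mathcal B$ satisfies $M_f(r)\le1$ for $0\le r\le r_p$, and $r_p$ cannot be increased. Moreover, $M_f(r_p)=1$ if and only if $f(z)=e^{i\alpha}f_p(e^{i\beta}z)$ for some real $\alpha,\beta$, where
$$f_p(z)=z\,\frac{z^p-a}{1-az^p},\qquad
a=\frac1{r_p^{\,p}}\Biggl(1-\sqrt{\frac{1-r_p^{2p}}{2}}\Biggr).$$
\end{thm}

Here $r_1=1/\sqrt2$, and the choice $p=2$ answers Problem~\ref{prob1}.

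\begin{cor}
The Bohr radius of the odd functions in $\mathcal B$ is the largest root $r_2=0.789991\ldots$ of $8x^4+x^2-6x+1=0$ in $(0,1)$.
\end{cor}

The proof in \cite{KP1} writes $f(z)=zg(z^p)$ and bounds weighted square sums of the coefficients of $g$ by Littlewood's subordination principle. The weight is then fitted to $|g(0)|$. The desired weight is admissible only if $|g(0)|\ge r_p^{\,p}$, so the opposite case is treated separately. Each case ends with a maximization over $|g(0)|$, and the second also needs the estimate $2r_p^{p+1}\le1$, which comes from a third maximization. The generalizations in \cite{KP2,KP3} keep the subordination lemma and the two cases.

The inequality in Theorem~\ref{main} can also be deduced from Bombieri's formula \cite{Bombieri}
\begin{equation}\label{bombieri}
\max_{g\in\mathcal B}M_g(t)=\frac{3-\sqrt{8(1-t^2)}}{t},\qquad \frac13\le t\le\frac1{\sqrt2}.
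\end{equation}
This only moves the difficulty: Bombieri too starts from Littlewood's principle, which gives him an estimate for $|g(0)|\ge t$. See the account in \cite{Brevig}, and \cite{KP3} for a later proof of \eqref{bombieri}.

The proof in Section~\ref{sec2} keeps only the substitution $f(z)=zg(z^p)$. We write down two functions $u$ and $v$ in $H^2$, of equal norm, such that
$$M_f(r_p)\,\|u\|^2\le\re\ip{gu}{v}\le\|u\|^2 .$$
The first inequality is the triangle inequality and the second is Cauchy--Schwarz. The size of $g(0)$ plays no role, and \eqref{bombieri} comes out of the same computation.

The use of multiplication by $g$ as a contraction of $H^2$ in Bohr's problem goes back to \cite{PPS}; see also \cite{BSZ} for multipliers of other spaces. Testing this contraction on the span of $1$ and $z^k$ gives Wiener's bound for a single coefficient of $g$. What we add is to test it on the span of $1$ and one function $h$ that carries the arguments of all the coefficients at once. The extremal functions are those of \cite{ABS,KP1}.

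\section{Proof of Theorem \ref{main}, and Remarks}\label{sec2}

Let $H^2$ be the space of power series with square-summable coefficients, with the inner product $\ip{\sum u_kz^k}{\sum v_kz^k}=\sum u_k\overline{v_k}$. Parseval's identity on the circles $|z|=\rho$, with $\rho\to1$, gives
\begin{equation}\label{contraction}
\|gu\|\le\|u\|\qquad(g\in\mathcal B,\ u\in H^2).
\end{equation}
The other ingredient is the following observation.

\begin{lem}\label{lem1}
Let $g(z)=\sum_{k\ge0}b_kz^k$ belong to $\mathcal B$, with $b_0\ge0$. Let $0<t<1$, and let $h(z)=\sum_{j\ge1}h_jz^j$ satisfy $|h_{j+1}|=t|h_j|$ for all $j\ge1$. Then
$$\re\ip{gh}{h}\ge\Bigl(b_0-\sum_{k\ge1}|b_k|t^k\Bigr)\|h\|^2 .$$
\end{lem}

\begin{proof}
Since $\sum_{j\ge1}|h_jh_{j+k}|=t^k\|h\|^2$, the double series in
$$\ip{gh}{h}=b_0\|h\|^2+\sum_{k\ge1}b_k\sum_{j\ge1}h_j\overline{h_{j+k}}$$
converges absolutely, and the triangle inequality gives the claim.
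\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $r=r_p$, $t=r^p$ and $s=r^{p-1}$, so that $t=rs$ and $0<s\le1$. The equation $P(r)=0$ reads $8t^2=6s-s^2-1$. Completing the square in three ways, we get
\begin{equation}\label{squares}
(3-s)^2=8(1-t^2),\qquad (1-s)^2+8t^2=4s,\qquad (1+s)^2+8t^2=8s.
\end{equation}

\smallskip
\noindent{\bf The inequality.}
Write $f(z)=zg(z^p)$ with $g(z)=\sum_{k\ge0}b_kz^k$. By the maximum principle $g\in\mathcal B$, and after multiplying $f$ by a unimodular constant we may assume that $b_0\ge0$. Then $M_f(r)=r(b_0+N)$, where $N=\sum_{k\ge1}|b_k|t^k$. Choose unimodular numbers $\varepsilon_k$ with $b_k=\varepsilon_k|b_k|$, and define
$$h(z)=\frac{3-s}{2t}\sum_{k\ge1}\varepsilon_kt^kz^k,\qquad
u=4t+(1-s)h,\qquad v=1+s+2th.$$
The three identities in \eqref{squares} give, in order, $\|h\|^2=2$, $\|u\|^2=8s$ and $\|v\|^2=8s$. Also $\ip{g}{1}=b_0$, $\ip{gh}{1}=0$ and $2t\ip{g}{h}=(3-s)N$, while $\re\ip{gh}{h}\ge2(b_0-N)$ by Lemma~\ref{lem1}. Using \eqref{contraction}, the Cauchy--Schwarz inequality and $1-s\ge0$, we obtain
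\begin{equation}\label{chain}
\begin{aligned}
8s\ge\re\ip{gu}{v}
&=4t(1+s)b_0+8t^2\ip{g}{h}+2t(1-s)\re\ip{gh}{h}\\
&\ge4t\bigl[(1+s)b_0+(3-s)N+(1-s)(b_0-N)\bigr]\\
&=8t(b_0+N).
\end{aligned}
\end{equation}
Since $t=rs$, this says that $M_f(r)\le1$. The same bound holds at smaller radii because $M_f$ is nondecreasing.

\smallskip
\noindent{\bf Sharpness.}
We first check that $r_p$ exists and that $s>1/3$. For $p=1$ we have $P(x)=8x^2-4$ and $s=1$. For $p\ge2$ both claims hold because
$$P(x)=(3x^{p-1}-1)^2-8x^{2p-2}(1-x^2)$$
is negative at $x=3^{-1/(p-1)}$ and positive at $x=1$.

By \eqref{squares}, the number $a$ in the theorem satisfies
$$4at=1+s,\qquad 16t^2(1-a^2)=16t^2-(1+s)^2=(3-s)(3s-1)>0.$$
Hence $0<a<1$, so that
$$\varphi(z)=\frac{a-z}{1-az}=a-(1-a^2)\sum_{k\ge1}a^{k-1}z^k$$
and $f_p(z)=-z\varphi(z^p)$ belong to $\mathcal B$. Furthermore,
$$M_{f_p}(r)=r\Bigl(a+\frac{t(1-a^2)}{1-at}\Bigr)
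=r\Bigl(\frac{1+s}{4t}+\frac{3s-1}{4t}\Bigr)=1 .$$
As $M_{f_p}$ is strictly increasing, $r_p$ cannot be increased. All the functions $e^{i\alpha}f_p(e^{i\beta}z)$ have the same majorant series as $f_p$.

\smallskip
\noindent{\bf Uniqueness.}
Suppose that $M_f(r)=1$. After rotating $f$ and $z$, we may take $b_0\ge0$ and $\varepsilon_1=-1$, as is the case for $\varphi$. Equality holds in \eqref{chain}, so
$$\|gu-v\|^2\le16s-2\re\ip{gu}{v}=0,$$
and $g=v/u$ near the origin. The same applies to $\varphi$ with its own pair $u,v$. The two pairs have the same constant and linear terms, whence $g(z)=\varphi(z)+O(z^2)$, that is,
$$(1-az)g(z)=a-z+O(z^2).$$
By \eqref{contraction}, the left side has norm at most $\|1-az\|=\|a-z\|$. The terms of degree at least $2$ must therefore vanish, and $g=\varphi$.
\end{proof}

\begin{remark}
The choice of $u$ and $v$ has a simple explanation. When every $\varepsilon_k$ equals $-1$, summing the geometric series gives
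$$u(z)=4t\,\frac{1-az}{1-tz},\qquad v(z)=4t\,\frac{a-z}{1-tz}.$$
Up to a constant factor, these are the denominator and the numerator of $\varphi$, multiplied by the Szeg\H{o} kernel at $t$. Building test functions from the expected extremal is a classical device for linear extremal problems in $\mathcal B$; compare Landau's bound for partial sums \cite{Landau}. To handle the nonlinear quantity $M_g(t)$, we kept the moduli of their coefficients and took the arguments from $g$. Lemma~\ref{lem1} shows that the arguments belonging to $\varphi$ are the worst case.
\end{remark}

\begin{remark}
The proof of \eqref{chain} uses nothing about $s$ and $t$ except \eqref{squares}, $0<t<1$ and $0<s\le1$. Thus $tM_g(t)\le s$ for every such pair and every $g\in\mathcal B$. The pair $s=t=1/3$ gives Bohr's theorem. For $1/3<t\le1/\sqrt2$, the choice $s=3-\sqrt{8(1-t^2)}\in(1/3,1]$ gives Bombieri's formula \eqref{bombieri}, the maximum being attained by $\varphi$ with $a=(1+s)/(4t)$. Finally, let $0\le m\le p$, and let $r\in(0,1)$ satisfy $8r^{2p}+r^{2(p-m)}-6r^{p-m}+1=0$. The pair $t=r^p$, $s=r^{p-m}$ gives $M_f(r)\le1$ for $f(z)=z^mg(z^p)$, which is the inequality of \cite[Theorem~1]{KP2}.
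\end{remark}

\begin{thebibliography}{99}

\bibitem{ABS} R. M. Ali, R. W. Barnard and A. Yu. Solynin,
A note on Bohr's phenomenon for power series,
\emph{J. Math. Anal. Appl.} \textbf{449} (2017), 154--167.

\bibitem{Bohr} H. Bohr,
A theorem concerning power series,
\emph{Proc. London Math. Soc.} (2) \textbf{13} (1914), 1--5.

\bibitem{Bombieri} E. Bombieri,
Sopra un teorema di H. Bohr e G. Ricci sulle funzioni maggioranti delle serie di potenze,
\emph{Boll. Un. Mat. Ital.} (3) \textbf{17} (1962), 276--282.

\bibitem{Brevig} O. F. Brevig,
A bootstrap proof of Bohr's theorem,
preprint (2026), arXiv:2609.26850.

\bibitem{BSZ} O. F. Brevig, K. Seip and I. Zlotnikov,
Bohr sets for multiplier algebras of complete Pick spaces,
preprint (2026), arXiv:2609.26395.

\bibitem{KP1} I. R. Kayumov and S. Ponnusamy,
Bohr inequality for odd analytic functions,
\emph{Comput. Methods Funct. Theory} \textbf{17} (2017), 679--688; arXiv:1701.03884.

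\bibitem{KP2} I. R. Kayumov and S. Ponnusamy,
Bohr's inequality for analytic functions $\sum_k b_kz^{kp+m}$ and harmonic functions,
arXiv:1708.05578 (2017).

\bibitem{KP3} I. R. Kayumov and S. Ponnusamy,
On a powered Bohr inequality,
\emph{Ann. Acad. Sci. Fenn. Math.} \textbf{44} (2019), 301--310.

\bibitem{Landau} E. Landau,
Absch\"atzung der Koeffizientensumme einer Potenzreihe,
\emph{Arch. Math. Phys.} (3) \textbf{21} (1913), 42--50, 250--255.

\bibitem{PPS} V. I. Paulsen, G. Popescu and D. Singh,
On Bohr's inequality,
\emph{Proc. London Math. Soc.} (3) \textbf{85} (2002), 493--512.

\bibitem{PS} V. I. Paulsen and D. Singh,
A simple proof of Bohr's inequality,
arXiv:2201.10251 (2022).

\end{thebibliography}

\end{document}
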